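\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\D{\mathcal D}
\def\E{\mathcal E}\def\K{\mathcal K}\def\M{\mathcal M}\def\N{\mathcal N}
\def\Y{\mathcal Y}\def\Z{\mathcal Z}
\def\Ca{{\sqcap}}\def\Cu{{\sqcup}}
\def\bCa{{\overline\sqcap}}\def\bCu{{\overline\sqcup}}
\def\ep{\varepsilon}\def\op{\mathrm{op}}\def\ot{\otimes}
\def\Alg{\mathsf{Alg}}

\begin{document}
\title{Cyclic duality for non-invertible distributive laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

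\begin{abstract}
B\"ohm and \c Stefan lifted Connes's cyclic duality to distributive laws with
coefficients, assuming that three natural transformations are invertible and
that the target category has coequalizers. We remove the three invertibility
assumptions and obtain a lifting which is involutive up to Morita equivalence.
Among targets with split idempotents, we determine the largest domain on which
a lifting exists.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Many complexes of Hopf cyclic theory are instances of one construction, due to
B\"ohm and \c Stefan \cite{BS1}. Its input consists of two monads, a
distributive law $\Phi$ between them, and two functors carrying actions $i$ and
$w$ of $\Phi$. Its output is a para-cocyclic object with values in a category
$\C$. In \cite{BS2} these inputs were organized into a category $\A$, and
their comonadic counterparts into a category $\B$. The main result
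\cite[Theorem 6.1]{BS2} lifts the cyclic duality of Connes \cite{Co} to a
functor $\A^\times_c\to\B^\times$. The superscript means that $\Phi$, $i$ and
$w$ are invertible, and the subscript means that $\C$ has coequalizers.

Invertibility is a serious restriction. In the examples of \cite{BS2} it is
secured by assuming a bijective antipode. On the other hand, cyclic duality
itself has a form which needs no inverses, namely the self-duality of the
duplicial category of Dwyer and Kan \cite{DK}; see also Kowalzig and Kr\"ahmer
\cite[Lemma 4.5]{KK}. One may therefore ask whether this form lifts, whether
the lifting is again a duality, and whether coequalizers are needed. We answer
these three questions.

In Section \ref{sec:squares} we introduce a self-dual structure, a square of
adjunctions, which has an object of $\A$ at one corner and an object of $\B$
at the opposite corner. Their para-(co)cyclic objects are cyclic duals of each
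other. In Section \ref{sec:functor} we use such squares to construct a lifting
$\A_c\to\B$, with no invertibility assumption (Theorem \ref{thm:main}). The
construction recovers the functor of \cite{BS2} in the invertible case.

In Section \ref{sec:double} we use a smaller square to dualize twice. Every
object turns out to be naturally Morita equivalent to its double dual. For
fixed source and target categories and strict morphisms, cyclic duality thus
lifts to an equivalence between the Morita localizations of the monadic and
the comonadic data (Theorem \ref{thm:double}).

In Section \ref{sec:domain} we show that a lifting exists as soon as one
explicit pair has a coequalizer, and that this is also necessary when
idempotents split (Theorem \ref{thm:domain}). In particular, there is no
lifting on the whole of $\A$. A related argument shows that the reverse half of
\cite[Theorem 6.1]{BS2} needs a change of morphisms if arbitrary targets are
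allowed. Section \ref{sec:examples} contains examples.

We use several earlier ideas. The Eilenberg--Moore category and the coequalizer
in Section \ref{sec:functor} are those of \cite{BS2}. Kowalzig, Kr\"ahmer and
Slevin \cite{KKS} observed that each input yields two para-(co)cyclic objects,
and they derived distributive laws and coefficients from adjunctions. This was
continued, under an invertibility hypothesis, in \cite{BBK}. The existence part
of Theorem \ref{thm:domain} is a short consequence of the description of
duplicial objects by d\'ecalage, due to Garner, Lack and Slevin \cite{GLS}.
The link between adjunctions and the paracyclic category is studied in
\cite{AF}, and a geometric view of cyclic duality is given in \cite{BJK}. For
a single monad, the stabilization of the passage between monads and comonads
is studied by Pavlovic and Hughes \cite{PH}. We know of no earlier weakening of
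the hypotheses of \cite[Theorem 6.1]{BS2}.
\bigskip

{\bf Notation.} $\mathsf{Cat}$ is the 2-category of all categories that are
small with respect to a fixed, sufficiently large universe. Juxtaposition
denotes horizontal composition and $\circ$ denotes vertical composition.

\section{Para-(co)cyclic objects and their duals}\label{sec:prelim}

We begin with the definitions from \cite{BS2}.

\begin{definition}
An object $X=(T_l,T_r,\Phi,\Ca,i,\Cu,w)$ of $\A$ consists of monads
$(T_l,m_l,u_l)$ and $(T_r,m_r,u_r)$ on a category $\M$, functors
$\Cu:\D\to\M$ and $\Ca:\M\to\C$, and natural transformations
$\Phi:T_rT_l\to T_lT_r$, $i:\Ca T_l\to\Ca T_r$ and $w:T_r\Cu\to T_l\Cu$, such
that
\begin{align}
\Phi\circ m_rT_l&=T_lm_r\circ\Phi T_r\circ T_r\Phi,&
\Phi\circ u_rT_l&=T_lu_r,\label{D1}\\
\Phi\circ T_rm_l&=m_lT_r\circ T_l\Phi\circ\Phi T_l,&
\Phi\circ T_ru_l&=u_lT_r,\label{D2}\\
i\circ\Ca m_l&=\Ca m_r\circ iT_r\circ\Ca\Phi\circ iT_l,&
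i\circ\Ca u_l&=\Ca u_r,\label{R}\\
w\circ m_r\Cu&=m_l\Cu\circ T_lw\circ\Phi\Cu\circ T_rw,&
w\circ u_r\Cu&=u_l\Cu.\label{L}
\end{align}
We call $\D$ the {\em source} and $\C$ the {\em target} of $X$. A morphism
$X\to X'$ consists of functors $G:\M'\to\M$, ${\wedge}:\C'\to\C$,
${\vee}:\D'\to\D$, monad morphisms $q_l:T_lG\to GT'_l$, $q_r:T_rG\to GT'_r$,
and natural transformations $\pi:\Ca G\to{\wedge}\Ca'$,
$\omega:\Cu{\vee}\to G\Cu'$, such that
\begin{align}
G\Phi'\circ q_rT'_l\circ T_rq_l&=q_lT'_r\circ T_lq_r\circ\Phi G,\label{M1}\\
\pi T'_r\circ\Ca q_r\circ iG&={\wedge}i'\circ\pi T'_l\circ\Ca q_l,\label{M2}\\
q_l\Cu'\circ T_l\omega\circ w{\vee}&=Gw'\circ q_r\Cu'\circ T_r\omega.\label{M3}
\end{align}
\end{definition}

Thus the objects are 2-functors $\mathcal S\to\mathsf{Cat}$, for a 2-category
$\mathcal S$ given by generators and relations, and the morphisms $X\to X'$ are
the lax natural transformations from $X'$ to $X$. The category $\B$ is defined
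in the same way, with the 2-cells of $\mathcal S$ reversed. Its objects
$(S_l,S_r,\Psi,\Ca,i,\Cu,w)$ involve two comonads, and they are precisely the
data $X^\op$ obtained by passing to opposite categories. In its morphisms,
$q_l,q_r,\pi,\omega$ point in the same direction as above.

As in \cite{BS2}, a {\em para-cyclic object} (a duplicial object in the sense
of \cite{DK}) is a simplicial object $W$ with endomorphisms $t_n$ of $W_n$, not
necessarily invertible, such that, for $1\le k\le n$,
\begin{equation}\label{para}
d_0\circ t_n=d_n,\quad d_k\circ t_n=t_{n-1}\circ d_{k-1},\quad
s_0\circ t_n=t_{n+1}^2\circ s_n,\quad s_k\circ t_n=t_{n+1}\circ s_{k-1}.
\end{equation}
The third relation is also required for $n=0$. Para-cocyclic objects are
defined dually. A morphism between para-(co)cyclic functors $W:\D\to\C$ and
$W':\D'\to\C'$ consists of $\wedge$, $\vee$ and a para-(co)cyclic map
$\xi:W{\vee}\to{\wedge}W'$.

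Every $X$ in $\A$ determines a para-cocyclic functor $\Z^*X$
\cite[Theorem 2.3]{BS2}. In degree $n$ it is $\Ca T_l^{n+1}\Cu$, with
\begin{gather*}
d^k=\Ca T_l^ku_lT_l^{n-k}\Cu,\qquad s^k=\Ca T_l^km_lT_l^{n-k}\Cu,\\
t^n=\Ca T_l^nw\circ\Ca T_l^{n-1}\Phi\Cu\circ\dots\circ
\Ca\Phi T_l^{n-1}\Cu\circ iT_l^n\Cu .
\end{gather*}
Reading all words backwards gives a second one, $\Y^*X$ \cite[Section 4]{KKS}.
In degree $n$ it is $\Ca T_r^{n+1}\Cu$, with
\begin{gather*}
d^k=\Ca T_r^{n-k}u_rT_r^k\Cu,\qquad s^k=\Ca T_r^{n-k}m_rT_r^k\Cu,\\
t^n=iT_r^n\Cu\circ\Ca\Phi T_r^{n-1}\Cu\circ\dots\circ
\Ca T_r^{n-1}\Phi\Cu\circ\Ca T_r^nw .
\end{gather*}
The opposite formulae associate para-cyclic functors $\Z_*B$ and $\Y_*B$ to an
object $B$ of $\B$. All four constructions are functorial, the maps $\xi$ being
components of the lax transformations.

The {\em cyclic dual} $Z^\circ$ of a para-cocyclic object $Z$ has
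$Z^\circ_n=Z^n$, and its operators with domain $Z^\circ_n$ are
\begin{equation}\label{dual}
d_k=s^{n-k-1}\quad(k<n),\qquad d_n=s^{n-1}\circ t^n,\qquad
s_k=d^{n-k},\qquad t_n=t^n.
\end{equation}
It is para-cyclic \cite{DK,KK}. The same formulae in the opposite category
define the inverse operation, also written $(-)^\circ$. If the $t_n$ of a
para-cyclic object $W$ are invertible, let $W^{\rm rev}$ have the operators
$d_{n-k}$, $s_{n-k}$, $t_n^{-1}$. The dual used in \cite{BS2} is
$\widehat Z=(Z^\circ)^{\rm rev}$. The involution
\[
\sigma(S_l,S_r,\Psi,\Ca,i,\Cu,w)=(S_r,S_l,\Psi^{-1},\Ca,i^{-1},\Cu,w^{-1})
\]
of $\B^\times$ satisfies $\Z_*\sigma B=(\Y_*B)^{\rm rev}$. Hence, for $B$ in
$\B^\times$, an isomorphism $\Y_*B\cong Z^\circ$ is the same thing as an
isomorphism $\Z_*\sigma B\cong\widehat Z$.

\section{Squares of adjunctions}\label{sec:squares}

In this section we describe the structure from which an object of $\A$ and its
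dual can both be read off.

\begin{definition}
A {\em square} consists of four adjunctions
\[
\xymatrix@C=3.5pc@R=2.3pc{
\M\ar@<3pt>[r]^F\ar@<-3pt>[d]_H&\K\ar@<3pt>[l]^U\ar@<-3pt>[d]_H\\
\E\ar@<3pt>[r]^F\ar@<-3pt>[u]_V&\N\ar@<3pt>[l]^U\ar@<-3pt>[u]_V}
\]
where $F\dashv U$ have units $\eta$ and counits $\ep$, and $H\dashv V$ have
units $\alpha$ and counits $\beta$, together with isomorphisms $HF\cong FH$ and
$UV\cong VU$. We require $VF=FV$ and, modulo these isomorphisms,
\begin{equation}\label{sq}
V\eta=\eta V,\qquad V\ep=\ep V,\qquad F\alpha=\alpha F,\qquad F\beta=\beta F.
\end{equation}
The square is {\em strict} if both isomorphisms are identities. A
{\em framing} consists of functors $\Cu:\D\to\M$ and $\bCu:\D\to\N$ with
$F\Cu=V\bCu$, and functors $\Ca:\M\to\C$ and $\bCa:\N\to\C$ with an
isomorphism $\kappa:\Ca V\to\bCa F$.
\end{definition}

The three isomorphisms are usually suppressed; they are to be inserted where
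domains and codomains require it. Framed squares are the 2-functors out of a
2-category $\mathcal Q$ with the above presentation. We take lax natural
transformations as their morphisms, with the same convention as in $\A$.

The definition is self-dual. Passing to opposite categories gives a framed
square $Q^\op$, with the exchanges
\[
\M\leftrightarrow\N,\quad F\leftrightarrow V,\quad U\leftrightarrow H,\quad
\eta\leftrightarrow\beta,\quad\ep\leftrightarrow\alpha,\quad
\Ca\leftrightarrow\bCa,\quad\Cu\leftrightarrow\bCu.
\]

\begin{lemma}\label{lem:cells}
A square determines a natural transformation $\lambda:HU\to UH$, and a framing
determines $\varpi:H\Cu\to U\bCu$ and $\iota:\Ca U\to\bCa H$, such that
\begin{align*}
&{\rm(a)}\ \ V\lambda\circ\alpha U=U\alpha,&
&{\rm(b)}\ \ U\beta\circ\lambda V=\beta U,\\
&{\rm(c)}\ \ \ep H\circ F\lambda=H\ep,&
&{\rm(d)}\ \ \lambda F\circ H\eta=\eta H,\\
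&{\rm(e)}\ \ V\varpi\circ\alpha\Cu=\eta\Cu,&
&{\rm(f)}\ \ \ep\bCu\circ F\varpi=\beta\bCu,\\
&{\rm(g)}\ \ \iota F\circ\Ca\eta=\Ca\alpha,&
&{\rm(h)}\ \ \bCa\beta\circ\iota V=\bCa\ep.
\end{align*}
Their definitions are invariant under $Q\mapsto Q^\op$.
\end{lemma}

\begin{proof}
Put $\lambda:=UH\ep\circ\eta HU$. The triangle identities give (c) and (d). By
\eqref{sq} and naturality,
\[
V\lambda\circ\alpha U=UVH\ep\circ\eta VHU\circ\alpha U
=UVH\ep\circ U\alpha FU\circ\eta U=U\alpha\circ U\ep\circ\eta U=U\alpha.
\]
This is (a). It says that $\lambda=\beta UH\circ HU\alpha$, which is the dual
of the defining formula and implies (b). Next, put
\[
\varpi:=U\beta\bCu\circ\lambda F\Cu\circ H\eta\Cu,\qquad
\iota:=\bCa\ep H\circ\Ca V\lambda\circ\Ca\alpha U .
\]
These formulae are self-dual. By (a)--(d),
\begin{equation}\label{two}
\varpi=\beta U\bCu\circ H\eta\Cu=U\beta\bCu\circ\eta H\Cu,\qquad
\iota=\bCa H\ep\circ\Ca\alpha U=\bCa\ep H\circ\Ca U\alpha .
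\end{equation}
Substitute these four expressions, in this order, in (e)--(h). Each identity
then follows by naturality and one triangle identity.
\end{proof}

\begin{proposition}\label{prop:corners}
For a framed square $Q$, the data
\[
T_l=UF,\quad T_r=VH,\quad\Phi=V\lambda F,\quad
(\Ca,\,i=\iota F),\quad(\Cu,\,w=V\varpi)
\]
form an object $\partial_0Q$ of $\A$, and the data
\[
S_l=HV,\quad S_r=FU,\quad\Psi=F\lambda V,\quad
(\bCa,\,\bar\imath=\iota V),\quad(\bCu,\,\bar w=F\varpi)
\]
form an object $\partial_1Q$ of $\B$. Both are functorial in $Q$, and there are
natural isomorphisms
\[
\Y_*\partial_1Q\cong(\Z^*\partial_0Q)^\circ,\qquad
\Z_*\partial_1Q\cong(\Y^*\partial_0Q)^\circ .
\]
\end{proposition}

\begin{proof}
Here $m_l=U\ep F$ and $m_r=V\beta H$. The unit conditions in
\eqref{D1}--\eqref{L} follow from (a), (d), (g) and (e). The right hand sides
of the four multiplicativity conditions are
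\begin{align*}
V(U\beta H\circ\lambda VH\circ HV\lambda)F
&\overset{\rm(b)}=V(\beta UH\circ HV\lambda)F,\\
V(U\ep H\circ UF\lambda\circ\lambda FU)F
&\overset{\rm(c)}=V(UH\ep\circ\lambda FU)F,\\
(\bCa\beta H\circ\iota VH\circ\bCa F\lambda\circ\iota FU)F
&\overset{\rm(h),(c)}=(\bCa H\ep\circ\iota FU)F,\\
V(U\ep\bCu\circ UF\varpi\circ\lambda V\bCu\circ HV\varpi)
&\overset{\rm(f),(b)}=V(\beta U\bCu\circ HV\varpi).
\end{align*}
By naturality these equal $\Phi\circ m_rT_l$, $\Phi\circ T_rm_l$,
$i\circ\Ca m_l$ and $w\circ m_r\Cu$, respectively. So $\partial_0Q$ belongs to
$\A$, and $\partial_1Q=(\partial_0Q^\op)^\op$ belongs to $\B$. The computations
are valid in $\mathcal Q$ itself. Therefore $\partial_0$ and $\partial_1$ are
restrictions along 2-functors, and they act on lax transformations.

Consider the isomorphisms
\[
\Ca T_l^{n+1}\Cu=\Ca U(FU)^nV\bCu=\Ca VU(FU)^n\bCu
\xrightarrow{\ \kappa\ }\bCa S_r^{n+1}\bCu ,
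\]
and likewise $\Ca T_l^jT_rT_l^k\Cu\cong\bCa S_r^jS_lS_r^k\bCu$. By \eqref{sq}
and naturality of $\kappa$, they give the correspondences
\begin{gather*}
\Ca T_l^{n-k-1}m_lT_l^k\Cu\leftrightarrow\bCa S_r^{n-k}\ep S_r^k\bCu\quad(k<n),
\\
\Ca T_l^{n-k}u_lT_l^{k+1}\Cu\leftrightarrow\bCa S_r^{n-k}(F\eta U)S_r^k\bCu,\\
iT_l^n\Cu\leftrightarrow\bar\imath S_r^n\bCu,\qquad
\Ca T_l^j\Phi T_l^k\Cu\leftrightarrow\bCa S_r^j\Psi S_r^k\bCu,\qquad
\Ca T_l^nw\leftrightarrow\bCa S_r^n\bar w .
\end{gather*}
Compare with \eqref{dual}. The first two lines match the faces $d_k$, $k<n$,
and the degeneracies of $(\Z^*\partial_0Q)^\circ$ with those of
$\Y_*\partial_1Q$. The third line matches the operators $t_n$, factor by
factor. The last faces then match because $d_n=d_0\circ t_n$. This proves the
first isomorphism, and the second is the first one for $Q^\op$. Both come from
2-cells of $\mathcal Q$, so they are natural.
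\end{proof}

The distributive law $\Phi$ does not depend on the framing. We record two
descriptions of it. By (b),
\begin{equation}\label{lift}
V\beta UF=T_lV\beta\circ\Phi V .
\end{equation}
This determines $\Phi$: compose with $H$ and precompose with $T_rT_lu_r$. If
morphisms $FM\to FM'$ are represented by their adjuncts $g:M\to T_lM'$, then by
(c) the monad $VH$ on $\K$ acts on them as
\begin{equation}\label{ext}
g\longmapsto\Phi M'\circ T_rg .
\end{equation}

\section{Lifting cyclic duality without inverses}\label{sec:functor}

Let $\A_c$ be the full subcategory of $\A$ on the objects whose target has
coequalizers. Let $\A^a_c\subset\A_c$ be the full subcategory on which the
forgetful functor $\M^{T_lT_r}\to\M^{T_l}$ has a left adjoint.

\begin{theorem}\label{thm:main}
{\rm(1)} There is a functor $\mathsf D:\A_c\to\B$ with natural isomorphisms
\begin{equation}\label{lifting}
\Y_*\mathsf DX\cong(\Z^*X)^\circ,\qquad\Z_*\mathsf DX\cong(\Y^*X)^\circ .
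\end{equation}
{\rm(2)} On $\A^a_c$ there is a functor $\mathsf D_0$ satisfying
\eqref{lifting} whose comonads act on $\M^{T_lT_r}$. We have
$\A^\times_c\subset\A^a_c$, and on $\A^\times_c$ the functor
$\sigma\mathsf D_0$ is isomorphic to the one in \cite[Theorem 6.1]{BS2}.
\end{theorem}

The functor $\mathsf D$ will be $\mathsf D_0$ preceded by a completion of $\M$.
We need two lemmata. The first part of the next one is a variant of
\cite[Proposition 3.5]{KKS}.

\begin{lemma}\label{lem:frame}
Let $X$ be an object of $\A_c$, and consider a square inducing its monads and
its distributive law.

{\rm(1)} If the comparison functor $\N\to\K^{VH}$ is an isomorphism, there is a
functor $\bCu$ with $V\bCu=F\Cu$ which induces $w$.

{\rm(2)} There is a pair $(\bCa,\kappa)$ which induces $i$. For any other such
pair $(\bCa',\kappa')$ there is a canonical $\gamma:\bCa\to\bCa'$ with
$\gamma F\circ\kappa=\kappa'$.
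\end{lemma}

\begin{proof}
(1) Let $a:VHF\Cu=FT_r\Cu\to F\Cu$ be the adjunct of $w$. By \eqref{ext} and
\eqref{sq}, the adjuncts of the two $VH$-algebra axioms for $a$ are the two
equalities \eqref{L}. Hence there is a functor $\bCu$ with $V\bCu=F\Cu$ and
$V\beta\bCu=a$. By \eqref{two}, $V\varpi=Ua\circ\eta T_r\Cu=w$.

(2) Put $\rho:=\Ca V\beta\circ iV:\Ca VUF\to\Ca V$. By \eqref{R}, naturality of
$i$ and \eqref{lift}, we have $\rho\circ\Ca V\eta=1$ and
\begin{align*}
\rho\circ\Ca VU\ep F
&=\Ca V\beta\circ\Ca T_rV\beta\circ iT_rV\circ\Ca\Phi V\circ iT_lV\\
&=\rho\circ\Ca(T_lV\beta\circ\Phi V)\circ iT_lV=\rho\circ\rho UF .
\end{align*}
Define $\bCa$ as the pointwise coequalizer
\begin{equation}\label{coeq}
\xymatrix@C=3pc{\Ca VUFU\ar@<2pt>[r]^-{\Ca VU\ep}\ar@<-2pt>[r]_-{\rho U}&
\Ca VU\ar[r]^-p&\bCa .}
\end{equation}
Composed with $F$, this pair has the split coequalizer $\rho$, with splittings
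$\Ca V\eta$ and $\Ca VUF\eta$. So $\kappa:=pF\circ\Ca V\eta$ is invertible and
$\kappa\circ\rho=pF$. Naturality of $p$ gives $\bCa\ep\circ\kappa U=p$. By
\eqref{two}, therefore, $\iota=pH\circ\Ca U\alpha$. The induced transformation
$\Ca T_l\to\Ca T_r$ is
\[
\kappa^{-1}H\circ\iota F=\rho H\circ\Ca T_lu_r
=\Ca m_r\circ iT_r\circ\Ca T_lu_r=i .
\]
If $(\bCa',\kappa')$ induces $i$ as well, then by (h) the isomorphism $\kappa'$
identifies $\rho$ with $\bCa'\ep F$. So it identifies the pair in \eqref{coeq}
with $(\bCa'FU\ep,\bCa'\ep FU)$. Thus there is a unique $\gamma$ with
\begin{equation}\label{gamma}
\gamma\circ p=\bCa'\ep\circ\kappa'U .
\end{equation}
A triangle identity gives $\gamma F\circ\kappa=\kappa'$.
\end{proof}

\begin{lemma}\label{lem:complete}
There is a functor $(-)^+:\A_c\to\A^a_c$ with natural isomorphisms
$\Z^*X^+\cong\Z^*X$ and $\Y^*X^+\cong\Y^*X$.
\end{lemma}

\begin{proof}
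We use a strictly functorial model of the free completion under coequalizers.
The assignment $\M\mapsto[[\M,\mathsf{Set}],\mathsf{Set}]$ is a covariant
2-functor. Evaluation gives a strictly 2-natural functor $y$ from $\M$ to this
category, fully faithful by the Yoneda lemma. Let $R\M$ be the smallest full
subcategory containing the objects $yM$ and closed under coequalizers, formed
pointwise as quotient sets. It is generated in countably many steps, and each
of its objects is a quotient of some $yM$. So it is isomorphic to a small
category. Induced functors act by precomposition, hence they preserve these
coequalizers strictly. We obtain a 2-functor $R:\mathsf{Cat}\to\mathsf{Cat}$
whose values on functors preserve coequalizers.

If $\C$ has coequalizers, then $y:\C\to R\C$ has a left adjoint $c$. Indeed,
the objects having a reflection in $\C$ include the image of $y$ and are
closed under coequalizers. The counit $cy\to1$ is invertible. Put
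\[
X^+:=(RT_l,RT_r,R\Phi,\ cR\Ca,\ cRi,\ y\Cu,\ yw).
\]
A morphism is sent to the one with components $RG$, $Rq_l$, $Rq_r$, $\wedge$,
$\vee$, $y\omega$ and $\ell R\Ca'\circ cR\pi$, where
$\ell:cR{\wedge}\to{\wedge}c'$ is the mate of $(R{\wedge})y=y{\wedge}$. Since
mates respect composition, this is a functor. We have $\Z^*X^+=cy\Z^*X$ and
$\Y^*X^+=cy\Y^*X$. The counit gives the isomorphisms, which are natural by the
definition of $\ell$.

Finally, $RT_lRT_r$ preserves coequalizers, so its category of algebras has
coequalizers. By Linton's theorem \cite{Li}, restriction along a map of monads
$T\to T'$ has a left adjoint whenever $T'$-algebras have coequalizers. Thus
$X^+$ belongs to $\A^a_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove (2), and then to put $\mathsf DX:=\mathsf D_0X^+$.

{\em Objects.} For $X$ in $\A^a_c$, let $\K=\M^{T_l}$, $\E=\M^{T_r}$ and
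$\N=\M^{T_lT_r}$. By Beck's theorem \cite{Be}, $T_l$ lifts to the monad
$(M,a_r)\mapsto(T_lM,T_la_r\circ\Phi M)$ on $\E$, whose category of algebras is
isomorphic to $\N$. We write objects of $\N$ as $(M,a_l,a_r)$. Let $U$ forget
$a_l$, let $V$ forget $a_r$, and let $F$ and $H$ be their left adjoints; all
but $H:\K\to\N$ are the usual free algebra functors. Then $VF=FV$, $VU=UV$,
$V\eta=\eta V$ and $V\ep=\ep V$.

Both $HF$ and $FH$ are left adjoint to $UV$. The canonical isomorphism
$\chi:HF\to FH$ satisfies
$UV\chi\circ U\alpha F\circ\eta=V\eta H\circ\alpha=UF\alpha\circ\eta$, that is,
$V\chi\circ\alpha F=F\alpha$. It follows that $F\beta\circ\chi V$ and $\beta F$
have the same adjunct, the identity of $VF$. So we have a square, and it
induces $\Phi$ by \eqref{lift}.

A $V$-split pair in $\N$ is $UV$-split, and both $UV:\N\to\M$ and $U:\K\to\M$
create coequalizers of pairs that they split. Hence so does $V:\N\to\K$. By
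Beck's monadicity theorem \cite[VI.7]{ML}, $\N\cong\K^{VH}$. Lemma
\ref{lem:frame} now gives a framed square $Q$ with $\partial_0Q=X$. Explicitly,
$\bCa(M,a_l,a_r)$ is the coequalizer of $\Ca a_l$ and $\Ca a_r\circ iM$, and by
(b)
\begin{equation}\label{barcup}
\bCu=(T_l\Cu,\ m_l\Cu,\ b),\qquad b:=m_l\Cu\circ T_lw\circ\Phi\Cu .
\end{equation}

{\em Morphisms.} We extend a morphism $X\to X'$ to a morphism $Q\to Q'$. It is
enough to give its components at the generating 1-cells of $\mathcal Q$, and to
check the relations between 1-cells and naturality in the generating 2-cells.
Primes on $F,U,H,V$ and on units are omitted.

By \eqref{M1}, $G$ lifts to the other three corners, sending an action $a_l$ to
$Ga_l\circ q_lM$ and an action $a_r$ to $Ga_r\circ q_rM$. These liftings
commute with $U$ and $V$. As components at $U$ and $V$ we take identities, and
at $F$ and $H$ their mates $f:FG\to GF$ and $h:HG\to GH$. Naturality in the
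units and counits holds by the definition of mates. We have $Vf=fV$, since both
lie over $q_l$. Naturality in $\chi$ is the equality
$G\chi'\circ hF\circ Hf=fH\circ Fh\circ\chi G$. It holds because both sides
have the adjunct $G(V\eta H\circ\alpha)$.

The relation $F\Cu=V\bCu$ requires $q_l\Cu'\circ T_l\omega$ to be a morphism
$\bar\omega:\bCu{\vee}\to G\bCu'$ in $\N$. This is naturality of the given lax
transformation in the 2-cells $m_l\Cu$ and $b$ of $\mathcal S$.

At an object $(M,a_l,a_r)$ of $\N'$, condition \eqref{M2} gives
\begin{align*}
{\wedge}p'\circ\pi\circ\Ca(Ga_r\circ q_r)\circ iG
&={\wedge}(p'\circ\Ca'a_r\circ i')\circ\pi T'_l\circ\Ca q_l\\
&={\wedge}(p'\circ\Ca'a_l)\circ\pi T'_l\circ\Ca q_l
={\wedge}p'\circ\pi\circ\Ca(Ga_l\circ q_l).
\end{align*}
So there is a unique $\bar\pi:\bCa G\to{\wedge}\bCa'$ with
$\bar\pi\circ pG={\wedge}p'\circ\pi VU$. Naturality in $\kappa$ holds since
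\[
\bar\pi F\circ\bCa f\circ\kappa G
=\bar\pi F\circ pGF\circ\Ca VG\eta={\wedge}\kappa'\circ\pi V .
\]
Liftings, mates and induced maps of coequalizers respect composition and
identities. Thus $X\mapsto Q$ is a functor, and it is a section of
$\partial_0$ because $Uf=q_l$ and $Vh=q_r$ on $\M'$. Put
$\mathsf D_0X:=\partial_1Q$. Proposition \ref{prop:corners} gives
\eqref{lifting}.

{\em The invertible case.} If $\Phi$ is invertible, Beck's theorem for
$\Phi^{-1}$ identifies $\N$ with the algebras of a lifting of $T_r$ to $\K$.
So $H:\K\to\N$ exists, and we may take it to be the free algebra functor. Then
$\lambda$ is the identity, while $\chi$ and $\Psi$ lie over $\Phi$. Hence $FU$,
$HV$ and $\Psi^{-1}$ are the two comonads and the distributive law of
\cite[Lemma 6.2]{BS2}.

Assume that $i$ and $w$ are invertible too. The functor $\bCa$ is defined by
the same coequalizer as in \cite{BS2}. The isomorphisms $\theta_l,\theta_r$ of
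\cite[Lemma 6.3]{BS2} are characterized by
$\theta_l\circ pFU\circ i^{-1}=\Ca a_r$ and $\theta_r\circ pHV\circ i=\Ca a_l$.
Precomposing with the units gives $\theta_l^{-1}=\kappa U$ and
$\theta_r^{-1}=\iota V$. So $\bar\imath^{\,-1}=\theta_l^{-1}\circ\theta_r$, as
in \cite{BS2}. By \eqref{L}, $w$ is an isomorphism from the algebra $T_r\Cu$ of
\cite[Lemma 6.4]{BS2} to $\bCu$. Since $\bar w$ lies over $T_lw\circ\Phi\Cu$,
this isomorphism transports $\bar w^{-1}$ to $T_rw^{-1}\circ\Phi^{-1}\Cu$. By
\eqref{M3} it transports $\bar\omega$ to $q_r\Cu'\circ T_r\omega$. These are the
formulae of \cite{BS2}. The remaining components of a morphism are, in both
constructions, $\bar\pi$ and the liftings of $G$, $q_l$ and $q_r$.
\end{proof}

\section{The double dual}\label{sec:double}

In this section the source $\D$ and the target $\C$ are fixed, and $\C$ has
equalizers and coequalizers. Let $\A_s\subset\A$ and $\B_s\subset\B$ consist of
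all objects with this source and target, and of the {\em strict} morphisms
$(G,\pi,\omega)$: those for which $\wedge,\vee,q_l,q_r$ are identities.

For $X$ in $\A_s$, let $\K$ be the Kleisli category of $T_l$, with its
adjunction $F\dashv U$. By \eqref{D1} and \eqref{D2}, formula \eqref{ext}
extends $T_r$ to a monad $\overline T$ on $\K$, with multiplication $Fm_r$ and
unit $Fu_r$. Put
\[
\E:=\M^{T_r},\qquad\N=\Alg(X):=\K^{\overline T},
\]
and let $H\dashv V$ be the two Eilenberg--Moore adjunctions. The objects of
$\Alg(X)$ are Burroni's $\Phi$-algebras \cite{Bu}, that is, the pairs
$(M,\,x:T_rM\to T_lM)$ obeying \eqref{L}. Since $F$ commutes strictly with the
two monads, $F\dashv U$ lifts to their algebras, by doctrinal adjunction
\cite{Ke}. Explicitly,
\[
F(M,a)=(M,\,u_lM\circ a),\qquad U(M,x)=(T_lM,\,m_lM\circ T_lx\circ\Phi M).
\]
We obtain a strict square, which induces $\Phi$ by \eqref{ext}. It differs from
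the square of Section \ref{sec:functor} in that only free $T_l$-algebras are
used. Frame it by Lemma \ref{lem:frame}, call the result $Q(X)$, and define
\[
X^\dagger:=\partial_1Q(X),\qquad
B^\dagger:=((B^\op)^\dagger)^\op\quad\text{for $B$ in $\B_s$.}
\]

For a strict morphism, $G$ induces functors between the corners which commute
with all four adjunctions. Moreover, $F\omega$ is a map of
$\overline T$-algebras by \eqref{M3}, and $\pi$ induces a map of the
coequalizers \eqref{coeq} by \eqref{M2}, compatibly with $\kappa$. Here, and
throughout this section, the same arguments apply if $\pi$ and $\omega$ are
reversed. So every argument may be dualized, and we have functors
$(-)^\dagger:\A_s\to\B_s$ and $(-)^\dagger:\B_s\to\A_s$. By Proposition
\ref{prop:corners} both lift cyclic duality, in the sense of \eqref{lifting}.

\begin{definition}
A morphism $(G,\pi,\omega):X\to X'$ in $\A_s$ is an {\em equivalence} if $G$ is
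an equivalence and $\pi,\omega$ are invertible. It is a {\em Morita
equivalence} if the induced functor $\Alg(X')\to\Alg(X)$ is an equivalence and
$\pi T'_r$, $\omega$ are invertible. The definitions in $\B_s$ are dual.
\end{definition}

Equivalences are Morita equivalences. For a Morita equivalence $\pi V$ is
invertible, because $V$ is a retract of $T'_rV$. It therefore induces
isomorphisms on $\Z^*$ and on $\Y^*$.

\begin{theorem}\label{thm:double}
{\rm(1)} Every object $X$ of $\A_s$ or of $\B_s$ is connected to
$X^{\dagger\dagger}$ by a natural zigzag of Morita equivalences.

{\rm(2)} The functors $(-)^\dagger$ take Morita equivalences to equivalences.
In particular, $X^\dagger$ and $X^{\dagger\dagger\dagger}$ are connected by
equivalences.

{\rm(3)} They induce mutually inverse equivalences between the localizations
of $\A_s$ and $\B_s$ at the Morita equivalences.
\end{theorem}

Call a strict framed square {\em balanced} if $F:\M\to\K$ and $V:\N\to\K$ are
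both bijective on objects. This condition is self-dual. Morphisms of balanced
squares will be required to commute strictly with $F,U,H,V$ and to be the
identity on $\C$ and $\D$.

\begin{lemma}\label{lem:balanced}
For a balanced square $Q$ there are natural zigzags of Morita equivalences from
$(\partial_0Q)^\dagger$ to $\partial_1Q$, and from $(\partial_1Q)^\dagger$ to
$\partial_0Q$.
\end{lemma}

\begin{proof}
By duality it suffices to construct the first one. Let $X=\partial_0Q$, and
denote the two coefficient functors of $X^\dagger$ by $\Ca^\dagger$ and
$\Cu^\dagger$. Since $F$ is bijective on objects, $\K$ is canonically the
Kleisli category of $T_l$. By \eqref{ext} and \eqref{sq}, the monad $VH$ on it
is $\overline T$. Consider the comparison functors
\[
C=(V,V\beta):\E\to\M^{T_r},\qquad C=(V,V\beta):\N\to\Alg(X).
\]
They commute with the adjunctions $H\dashv V$. They commute with $F$ because
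$F\beta=\beta F$, with $U$ by (b), and with $\eta$ and $\ep$ because $V$ does.
By (f), $V\beta\bCu$ is the adjunct of $w$, so $C\bCu=\Cu^\dagger$.

It follows that $\Ca^\dagger C$ is the coequalizer \eqref{coeq} for the square
underlying $Q$. Let $Q'$ be this square, framed with $\Ca^\dagger C$ in place of
$\bCa$. Lemma \ref{lem:frame} gives $\gamma:\Ca^\dagger C\to\bCa$, compatible
with the isomorphisms $\kappa$. Hence we have morphisms
\[
X^\dagger\xrightarrow{\ (C,1,1)\ }\partial_1Q'
\xrightarrow{\ (1,\gamma,1)\ }\partial_1Q .
\]
They are natural in $Q$, by the formula for $C$ and by \eqref{gamma}. The second
is a Morita equivalence because $\gamma S_r=\gamma FU$ is invertible.

For the first, consider the Kleisli categories of the comonads $HV$ on $\N$ and
on $\Alg(X)$. The functors $V$ induce fully faithful functors from both of them
to $\K$, compatibly with $C$. The first of these is surjective on objects.
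So $C$ induces an equivalence between the two Kleisli categories. It commutes
with the extensions of the comonads $S_r$, and hence induces an equivalence
between their categories of coalgebras, as required.
\end{proof}

\begin{lemma}\label{lem:flat}
For $X$ in $\A_s$ there are a balanced square $Q^\flat$ with
$\partial_1Q^\flat=X^\dagger$ and a Morita equivalence
$X\to\partial_0Q^\flat$, both natural in $X$.
\end{lemma}

\begin{proof}
We modify two corners of $Q(X)$. Let $\M^\flat$ and $\K^\flat$ have the same
objects as $\N=\Alg(X)$. Define their morphisms by requiring that
\[
J:\M^\flat\to\M,\quad(M,x)\mapsto M,\qquad
J:\K^\flat\to\K,\quad(M,x)\mapsto FM
\]
be fully faithful. Keep $\E$ and $\N$, and replace both functors $H$ by $HJ$.
Let $F^\flat:\M^\flat\to\K^\flat$ and $V^\flat:\N\to\K^\flat$ be the identity on
objects. Let $V^\flat:\E\to\M^\flat$ send $E$ to $FE$, and let
$U^\flat:\K^\flat\to\M^\flat$ send $N$ to $FUN$.

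These object maps lie over those of $F$, $V$ and $U$. So the actions on
morphisms, the units and the counits lift uniquely through $J$, and their
equations persist once the functors commute on objects. They do: both sides of
$VF=FV$ send $E$ to $FE$, both sides of $VU=UV$ send $N$ to $FUN$, and both
sides of $HF=FH$ send $(M,x)$ to $HFM$.

Frame this square by $\Ca J$, $\bCa$, $\bCu$ and the lifting of $\Cu$ with
object map $Y\mapsto\bCu Y$. The result $Q^\flat$ is balanced and functorial in
$X$. Since $J$ commutes with all the structure, $\partial_1Q^\flat=X^\dagger$
and $(J,1,1)$ is a natural morphism $X\to\partial_0Q^\flat$. The induced functor
$\Alg(\partial_0Q^\flat)\to\Alg(X)$ is fully faithful because $J$ is. It is
surjective on objects because the action of any $N$ in $\Alg(X)$ lifts through
$J$ to an action on the object $N$ of $\K^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
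By duality we may take $X$ in $\A_s$. Lemma \ref{lem:flat} connects $X$ to
$\partial_0Q^\flat$, and Lemma \ref{lem:balanced} connects this to
$(\partial_1Q^\flat)^\dagger=X^{\dagger\dagger}$. This proves (1).

Consider the image of a Morita equivalence. Its underlying functor is an
equivalence by definition. Its component over $F\omega$ is invertible. Its
component on the coequalizers \eqref{coeq} is invertible because $\pi V$ is.
This proves (2). By (2), both functors descend to the localizations, and by (1)
their composites are isomorphic to the identities.
\end{proof}

\section{The largest domain of a lifting}\label{sec:domain}

We now ask on which objects any lifting can exist. Let $\A_0$ be the full
subcategory of $\A$ on those $X$ for which the pair
\begin{equation}\label{pair}
s^0,\ s^0\circ t^1:\ \Ca T_l^2\Cu Y\rightrightarrows\Ca T_l\Cu Y
\end{equation}
of operators of $\Z^*X$ has a coequalizer, for every object $Y$ of $\D$. These
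are the two faces in degree one of the cyclic dual, in either convention.

\begin{theorem}\label{thm:domain}
{\rm(1)} There is a functor $\mathsf L:\A_0\to\B$ with
$\Z_*\mathsf L=(\Z^*)^\circ$. On the full subcategory of $\A_0$ where all $t^n$
are invertible, there is also a functor $\mathsf L$ to $\B^\times$ with
$\Z_*\mathsf L=\widehat{\Z^*}$.

{\rm(2)} Conversely, let $\A'$ be a full subcategory of $\A$ containing
$\A^\times_c$. Let $\mathsf L:\A'\to\B$ be a functor such that $\Z_*\mathsf L$
or $\Y_*\mathsf L$ is naturally isomorphic to $(\Z^*)^\circ$ or to
$\widehat{\Z^*}$. Then every object of $\A'$ whose target has split idempotents
belongs to $\A_0$.
\end{theorem}

The functor in (1), unlike those of the previous sections, retains nothing of
$X$ except $\Z^*X$. It rests on the following form of
\cite[Proposition 2.2]{GLS}.

\begin{lemma}\label{lem:dec}
Let $W:\D\to\C$ be a para-cyclic functor, and let $p:W_0\to W_{-1}$ be a natural
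transformation with $p\circ d_0=p\circ d_1$. There is an object $B$ of $\B$ with
$\Z_*B=W$, functorial in morphisms $({\wedge},{\vee},\xi)$ which include a
compatible $\xi_{-1}$. If all $t_n$ are invertible, then $B$ is in $\B^\times$.
\end{lemma}

\begin{proof}
By \eqref{para},
\begin{equation}\label{pt}
p\circ t_0=p\circ t_0\circ d_0\circ s_0=p\circ d_1\circ t_1\circ s_0
=p\circ d_0\circ t_1\circ s_0=p\circ d_1\circ s_0=p .
\end{equation}
Writing $d_0$ for $p$, the first relation in \eqref{para} thus holds for $n=0$
too.

On the category of augmented simplicial objects $A$ in $\C$, consider the two
d\'ecalage comonads, with $(S_lA)_n=(S_rA)_n=A_{n+1}$. In degree $n$, $S_lA$ has
the operators $d_k,s_k$, the counit $d_{n+1}$ and the comultiplication
$s_{n+1}$. The object $S_rA$ has the operators $d_{k+1},s_{k+1}$, the counit
$d_0$ and the comultiplication $s_0$. By the simplicial identities, the identity
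$\Psi$ is a distributive law. Put $\Ca A=A_{-1}$. The identity $i$ of $A_0$
satisfies the dual of \eqref{R}, since the two counits and the two
comultiplications agree in degree $-1$.

Put $\Cu=W$ and $w_n=t_{n+1}$. The second and fourth relations in \eqref{para}
say that $w:S_lW\to S_rW$ is simplicial. The first and third are the dual of
\eqref{L}. So we have an object $B$ of $\B$. In degree $n$, $\Z_*B$ is
$(S_l^{n+1}W)_{-1}=W_n$. Its $k$th face and degeneracy are the counit and
comultiplication of $S_l^{n-k}W$ in degree $k-1$, that is, $d_k$ and $s_k$. Its
para-cyclic operator is $w_{n-1}=t_n$. On morphisms, let $G$ be composition
with $\wedge$, let $q_l,q_r,\pi$ be identities, and let $\omega=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
(1) Let $W$ be $(\Z^*X)^\circ$, respectively $\widehat{\Z^*X}$, and let $p$ be
the coequalizer of \eqref{pair}. For a morphism $X\to X'$, the map
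${\wedge}p'\circ\xi_0$ coequalizes $d_0{\vee}$ and $d_1{\vee}$, so it induces a
unique $\xi_{-1}$. Now apply Lemma \ref{lem:dec}.

(2) For $B$ in $\B$, the counits augment $\Z_*B$ and $\Y_*B$ by $\Ca\Cu$,
functorially in $B$. Transport the augmentations along the given natural
isomorphism, whose components $\wedge$ and $\vee$ are isomorphisms of
categories. For each $X$ in $\A'$ we obtain $p_X:\Ca T_l\Cu\to P_X$ which
coequalizes \eqref{pair}. For each $\zeta:X\to X'$ we obtain
$P_\zeta:P_X{\vee}\to{\wedge}P_{X'}$, functorially in $\zeta$, with
\begin{equation}\label{aug}
P_\zeta\circ p_X{\vee}={\wedge}p_{X'}\circ\xi^0 .
\end{equation}

We use two objects $I_1,I_2$ of $\A^\times_c$. In both, $\D$ and $\M$ are the
terminal category. The target of $I_1$ is terminal. The target of $I_2$ is
$\{0\to1\}$, with $\Ca=0$. For $j=0,1$ there is a unique morphism
$\epsilon_j:I_2\to I_1$ with ${\wedge}=j$. The existence of
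$P_{\epsilon_0}:P_{I_2}\to0$ forces $P_{I_2}=0$. So $P_{\epsilon_j}$ is the
arrow $0\to j$.

Fix $X$ in $\A'$ and $Y$ in $\D$, and write $p=p_XY$. Let $x:\Ca T_l\Cu Y\to c$
coequalize \eqref{pair}. With $b$ as in \eqref{barcup}, put
\begin{gather*}
G=T_l\Cu Y,\qquad q_l=m_l\Cu Y,\qquad q_r=bY,\\
{\wedge}=c,\qquad\pi=x,\qquad{\vee}=Y,\qquad\omega=u_l\Cu Y .
\end{gather*}
This is a morphism $\zeta_x:X\to I_1$. Indeed, $b$ is a $T_r$-action by
\eqref{D1} and \eqref{L}. Condition \eqref{D2} gives
$b\circ T_rm_l\Cu=m_l\Cu\circ T_lb\circ\Phi T_l\Cu$ and $b\circ T_ru_l\Cu=w$,
which are \eqref{M1} and \eqref{M3}. Condition \eqref{M2} is
$x\circ s^0\circ t^1=x\circ s^0$. The map $\xi^0$ of $\zeta_x$ is $x$. By
\eqref{aug}, the morphism $g_x:=P_{\zeta_x}:P_XY\to c$ satisfies
$g_x\circ p=x$.

Let $f:c\to c'$ be any morphism. Regard $f$ as a functor $\{0\to1\}\to\C$ and
use it as $\wedge$ in the above data. This gives $\zeta:X\to I_2$ with
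$\epsilon_0\circ\zeta=\zeta_x$ and $\epsilon_1\circ\zeta=\zeta_{f\circ x}$.
Functoriality yields $g_x=P_\zeta$ and $g_{f\circ x}=f\circ P_\zeta$. Therefore
\[
g_{f\circ x}=f\circ g_x .
\]
In particular, $e:=g_p$ satisfies $e\circ e=g_{e\circ p}=e$. Split it as
$e=j\circ r$ with $r\circ j=1$. Every $x$ as above factors as
$x=(g_x\circ j)\circ(r\circ p)$. If also $x=k\circ r\circ p$, then
$g_x=k\circ r\circ e=k\circ r$, so $k=g_x\circ j$. Thus $r\circ p$ is a
coequalizer of \eqref{pair}.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $\C$ have finite coproducts and split idempotents. Let $\A'$ be the full
subcategory of $\A$ on the objects of $\A^\times_c$ and the objects of
$\A^\times$ with target $\C$. Cyclic duality lifts to a functor $\A'\to\B$ if
and only if $\C$ has coequalizers. In particular, it does not lift to $\A$, or
even to $\A^\times$.
\end{corollary}

\begin{proof}
Only necessity needs proof. Let $f,g:a\rightrightarrows b$ be a pair in $\C$.
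Map the shape of this diagram to the opposite of Connes's cyclic category
$\Lambda$, as the pair of faces in degree one. Every morphism of $\Lambda$ is
uniquely an automorphism followed by a simplicial map. Hence the two induced
maps $\Lambda([n],[0])\to\Lambda([n],[1])$ are injective with disjoint images.
So the pointwise left Kan extension $W$ of $(f,g)$ exists: $W_n$ is the
coproduct of a copy of $b$ for each element of $\Lambda([n],[0])$ and a copy of
$a$ for each element of $\Lambda([n],[1])$ outside these images.

Cocones on $W$ correspond naturally to maps coequalizing $f$ and $g$. They also
correspond to maps coequalizing $d_0,d_1:W_1\rightrightarrows W_0$. Indeed, such
a map extends to a simplicial cocone $(p_n)$, which is cyclic by \eqref{pt} and
because $p_n\circ t_n=p_{n-1}\circ d_0\circ t_n=p_n$ for $n>0$.

The cocyclic object $W^\circ$ is coaugmented by the initial object. By Lemma
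\ref{lem:dec} for $\C^\op$, it is $\Z^*X$ for some $X$ in $\A^\times$ with
target $\C$. By Theorem \ref{thm:domain}, $(d_0,d_1)$ has a coequalizer, and
hence so does $(f,g)$.

For the last assertion, let $\C$ be the category of finitely generated free
$\mathbb Z/4$-modules. It has finite coproducts and split idempotents. A
coequalizer of $0,2:\mathbb Z/4\rightrightarrows\mathbb Z/4$ would have exactly
two maps to $\mathbb Z/4$, which is impossible.
\end{proof}

Passing to opposite categories turns Theorems \ref{thm:main} and
\ref{thm:domain} into results on the reverse direction. They involve
equalizers, and morphisms in which $q_l,q_r,\pi,\omega,\xi$ are all reversed.
The symmetric assertion in \cite[Theorem 6.1]{BS2} concerns the full subcategory
$\B^\times_e\subset\B^\times$ of objects whose target has equalizers, and it is
valid with this reversal. Without it, the assertion fails when all small
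categories are allowed as targets. This also shows that some restriction on the
morphisms in Section \ref{sec:double} is unavoidable.

\begin{proposition}
With the morphisms of Section \ref{sec:prelim}, no functor $\B^\times_e\to\A$
lifts cyclic duality.
\end{proposition}

\begin{proof}
For $X$ in $\A$, the units give functorial maps from $\Ca\Cu$ to the degree zero
parts of $\Z^*X$ and $\Y^*X$. They are fixed by $t^0$, by \eqref{R} and
\eqref{L}. A lifting would therefore give maps $k_B:K_B\to(\Z_*B)_0$ with
$t_0\circ k_B=k_B$, and a map $K_B{\vee}\to{\wedge}K_{B'}$ for every morphism
$B\to B'$.

Define two objects with terminal source. For $B'$, let $\Ca$ be the inclusion of
non-empty finite sets into finite sets. Let $S_l=\{0,1\}\times(-)$ and
$S_r=(-)\times\{0,1\}$, let $\Psi$ be the associativity isomorphism, and let $i$
be the flip. Let $\Cu$ be a point and $w$ the transposition of $\{0,1\}$. Then
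$t_0$ has no fixed point, so $K_{B'}$ is empty. For $B$, let $\M$ be terminal,
let the target be the ordered set $\mathbb Z$, and let $\Ca=0$. Both objects
belong to $\B^\times_e$.

For $n\ge0$, let $\wedge$ send the empty set to $-n$ and all other finite sets
to $0$. This determines a morphism $B\to B'$, all of whose 2-cells are
identities. Hence the integer $K_B$ is at most $-n$ for every $n$, a
contradiction.
\end{proof}

\section{Examples without a bijective antipode}\label{sec:examples}

We close with examples in which $w$, or $\Phi$ itself, need not be invertible.

\begin{example}
In the eight families of \cite[Section 3]{BS2}, the target is a module category
and $\Phi$ is invertible. So they lie in $\A^a_c$, and Theorem \ref{thm:main}
dualizes them for every bialgebroid.

For instance, let $A$ be a left module algebra of a left bialgebroid over $L$.
The monads are $A\ot_L(-)$ and $(-)\ot_LA$ on $L$-bimodules, and for a left
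comodule $M$ one has $w(m\ot a)=m_{[-1]}a\ot m_{[0]}$. The dual lives on
$A$-bimodules, with $\bCa N=N/[A,N]$. By \eqref{barcup}, $\bCu M=A\ot_LM$, with
the actions
\[
a'(a\ot m)a''=a'a(m_{[-1]}a'')\ot m_{[0]} .
\]
\end{example}

\begin{example}
Let $B$ be a Hopf algebra over a field $k$. Let $\K$, $\M$, $\N$ and $\E$ be the
categories of vector spaces, left comodules, left modules and left Hopf modules.
Let $F$ forget coactions and let $V$ forget actions. Their adjoints $U$ and $H$
are given by $B\ot(-)$, and they form a strict square. Let $\D$ consist of the
vector spaces with an action and a coaction, with no compatibility, and let
$\Cu,\bCu$ be the forgetful functors. Let $\Ca$ take coinvariants and let
$\bCa=k\ot_B(-)$. The canonical map $\kappa$ is invertible by the fundamental
theorem of Hopf modules.

By Proposition \ref{prop:corners}, the cyclic dual of the para-cocyclic space
$\Ca T_l^{n+1}M\cong B^{\ot n}\ot M$ is $k\ot_B(B^{\ot n+1}\ot M)$, formed with
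the diagonal action. Both distributive laws are given by
\[
b\ot c\ot v\longmapsto b_{(1)}c\ot b_{(2)}\ot v .
\]
Up to a flip, this is the Galois map of the co-opposite bialgebra. It is
invertible exactly when the antipode is bijective. So for the Hopf algebras with
non-bijective antipode in \cite{Ta}, neither $\Phi$ nor $\Psi$ is invertible.
\end{example}

\end{document}
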